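\documentclass[reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{remark}[definition]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\KL}{\mathcal{D}_{\rm KL}}
\newcommand{\bF}{\boldsymbol{F}}
\newcommand{\blambda}{\boldsymbol{\lambda}}
\newcommand{\step}[2]{\medskip\noindent$\bullet$ {\sc Step #1}: #2}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Ran}{Ran}

\numberwithin{equation}{section}

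\title[The infinitesimal model with convex selection]{Global ergodicity of the Fisher infinitesimal model with convex selection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider Fisher's infinitesimal model with non-overlapping generations, in any dimension, under a convex selection function that tends to infinity at infinity. We prove that there is exactly one equilibrium profile and that it attracts every initial measure exponentially fast. No smoothness or strict convexity is required of the selection, and no moment or tail condition is required of the datum. The optimal rate is the spectral radius of the linearized operator. Earlier global results needed quadratic selection, while those for strongly convex selection needed data with the same tails as the equilibrium. In particular, we prove the uniqueness conjecture of Calvez, Poyato and Santambrogio. The growth condition is necessary, and convexity can be relaxed neither to a negative lower bound on the Hessian nor, in high dimension, to radial monotonicity. The proof transports a pointwise gradient inequality along a single line of ancestors.
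\end{abstract}

\maketitle

\section{Introduction}

In \emph{Fisher's infinitesimal model} \cite{F,BEV}, the trait of a child is the average of the traits of its two parents plus an independent Gaussian variable. If generations do not overlap and a child with trait $x\in\R^d$ survives with probability $e^{-m(x)}$, the trait distributions obey
\begin{equation}\label{E-model}
F_n=\cT[F_{n-1}],\qquad \cT[F]:=e^{-m}\cB[F],\qquad n\geq1,
\end{equation}
where $F_0$ is a non-zero finite non-negative measure and
$$
\cB[F](x):=\int_{\R^{2d}}G(x-\bar y)\,\frac{F(dy_1)F(dy_2)}{\Vert F\Vert},\qquad \bar y:=\frac{y_1+y_2}{2}.
$$
Here $G$ is the standard Gaussian density and $\Vert\cdot\Vert$ is the total variation (or $L^1$) norm. An \emph{equilibrium} is a solution of the nonlinear eigenproblem
\begin{equation}\label{E-eigen}
\lambda F=\cT[F],\qquad F\text{ a probability measure}.
\end{equation}
Since $\cT$ is not monotone, the Krein--Rutman theory does not apply. We denote the normalized profiles, the growth rates and their negative logarithms by
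$$
f_n:=\frac{F_n}{\Vert F_n\Vert},\qquad \lambda_n:=\frac{\Vert F_n\Vert}{\Vert F_{n-1}\Vert},\qquad \ell_n:=-\log\lambda_n.
$$

For $m(x)=\frac\alpha2|x|^2$ with $\alpha>0$, {\sc V. Calvez}, {\sc T. Lepoutre} and {\sc D. Poyato} \cite{CLP} proved that the equilibrium is unique. They showed that, for every $F_0$, the relative entropy of $f_n$ with respect to it is $O((\rho_\alpha^2+\varepsilon)^n)$ for all $\varepsilon>0$, where
\begin{equation}\label{E-beta}
\rho_\alpha:=\frac{2}{1+2\beta_\alpha},\qquad \beta_\alpha=\alpha+\frac{2\beta_\alpha}{1+2\beta_\alpha},\qquad \beta_\alpha\geq\frac12.
\end{equation}
(In their notation $\rho_\alpha=2\boldsymbol{k}_\alpha$. One has $\rho_0=1$, and $\rho_\alpha<1$ for $\alpha>0$.) {\sc Calvez}, {\sc Poyato} and {\sc F. Santambrogio} \cite{CPS} then treated $m''\geq\alpha>0$ in dimension one, and {\sc K. Khudiakova}, {\sc J. Maas} and {\sc F. Pedrotti} \cite{KMP} extended their result to all dimensions. These two papers construct an equilibrium $\bF$ and show that $\Vert\nabla\log(F_n/\bF)\Vert_{L^\infty}$ contracts by the factor $\rho_\alpha$. This gives convergence and uniqueness only in the class where that norm is finite, which for Gaussian $\bF$ excludes all Gaussians of a different variance. Unconditional uniqueness is conjectured in \cite[Remark 1.4]{CPS}, and convergence from general data is left open in \cite[Remark 1.3]{CLP}. The time-continuous model has been analyzed in perturbative regimes, namely weak selection \cite{R} and small variance \cite{CGP,HM}.

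We address three questions:
\begin{enumerate}[label={\bf(Q\arabic*)}]
\item For which convex $m$ is there an equilibrium that attracts every initial measure?
\item What is the exact rate of convergence?
\item Can convexity be relaxed?
\end{enumerate}
Our hypotheses are the following.
\begin{enumerate}[label={\rm(H\arabic*)}]
\item $m:\R^d\to[0,+\infty]$ is convex, lower semicontinuous, and finite on some open ball.
\item $m(x)\to+\infty$ as $|x|\to\infty$.
\end{enumerate}
They allow $|x|$, $|x|^4$, and truncation selection, where $e^{-m}$ is the indicator of a convex body. Throughout, $\alpha\geq0$ is any number such that $m-\frac\alpha2|x|^2$ is convex, so $\alpha=0$ is always admissible. A function $g\geq0$ is \emph{$\gamma$-log-concave} if $-\log g-\frac\gamma2|x|^2$ is convex. The relative entropy and the relative Fisher information are
$$
\KL(f\Vert g):=\int f\log\frac fg,\qquad \cI(f\Vert g):=\int f\,\Big|\nabla\log\frac fg\Big|^2.
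$$

\begin{theorem}\label{T-main}
Assume {\rm(H1)--(H2)}.
\begin{enumerate}[label=(\roman*)]
\item The eigenproblem \eqref{E-eigen} has exactly one solution $(\blambda,\bF)$, and $\bF$ is $\beta_\alpha$-log-concave.
\item For every $F_0$ there are $C>0$ and $\vartheta\in(0,1)$, depending only on $m$ and on an upper bound for $\ell_1$, such that for all $n\geq1$
$$
\KL(f_n\Vert\bF)\leq\cI(f_n\Vert\bF)\leq C\vartheta^{2n},\qquad |\lambda_{n+1}-\blambda|\leq C\vartheta^n.
$$
\item If $\alpha>0$, there is $C=C(m,\alpha)$ such that for every $F_0$ and all $n\geq1$
$$
\cI(f_n\Vert\bF)+|\lambda_{n+1}-\blambda|^2\leq C\,(1+\ell_1)\,\rho_\alpha^{2n}.
$$
\end{enumerate}
\end{theorem}

Let $\Omega:=\{m<\infty\}$. The linearization at $\bF$ of the map $f_n\mapsto f_{n+1}$ is the operator $\cA$ on $L^1(\Omega)$ given by
\begin{equation}\label{E-linearized}
\cA h:=\cL h-\bF\int\cL h,\qquad \cL h(x):=\frac{2e^{-m(x)}}{\blambda}\int_{\R^{2d}}G(x-\bar y)h(y_1)\bF(y_2)\,dy.
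\end{equation}

\begin{theorem}\label{T-rate}
Assume {\rm(H1)--(H2)}. Then $\cA$ is compact, and its spectral radius satisfies $\rho_*<1$ and $\rho_*\leq\rho_\alpha$. For every $F_0$ and every $r>\rho_*$,
$$
\KL(f_n\Vert\bF)=O(r^{2n}),\qquad |\lambda_n-\blambda|=O(r^n).
$$
Moreover, there is a datum $F_0$ for which $\KL(f_n\Vert\bF)^{1/n}\to\rho_*^2$.
\end{theorem}

In the quadratic case we remove the $\varepsilon$ from \cite[Theorem 1.1]{CLP}. We also square the rate obtained there for $\lambda_n$, which closes the gap with the Gaussian solutions noted in \cite[Section 3.2]{CLP}.

\begin{corollary}\label{C-quadratic}
Let $m(x)=\frac\alpha2|x|^2$ with $\alpha>0$. For every $F_0$,
$$
\KL(f_n\Vert\bF)+|\lambda_n-\blambda|=O(\rho_\alpha^{2n}),
$$
and for some $F_0$ both terms have exactly this order.
\end{corollary}

We say that \eqref{E-model} is \emph{ergodic} if there is a probability measure to which $f_n$ converges weakly for every $F_0$.

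\begin{theorem}\label{T-sharp}
\begin{enumerate}[label=(\roman*)]
\item Under {\rm(H1)}, the model is ergodic if and only if {\rm(H2)} holds.
\item For every $d\geq1$ and $\varepsilon>0$ there is a smooth $m\geq0$ satisfying {\rm(H2)} and $\nabla^2m\geq-\varepsilon I$ for which the model is not ergodic.
\item For every $d\geq100$ there is a radial, radially non-decreasing $m:\R^d\to[0,+\infty]$ satisfying {\rm(H2)} for which the model is not ergodic.
\end{enumerate}
\end{theorem}

\begin{remark}[About the constants]
In Theorem \ref{T-main}(iii) the datum enters only through the fraction $e^{-\ell_1}$ of its offspring that survive. Both factors $1+\ell_1$ and $\rho_\alpha^{2n}$ are optimal, see \eqref{E-gaussian}. When $m$ is not strongly convex, our proof that $\rho_*<1$ uses compactness and gives no explicit gap.
\end{remark}

The paper is organized as follows. Section \ref{S-strategy} describes the strategy and Section \ref{S-prelim} collects notation and classical facts. Section \ref{S-properties} contains a priori estimates. In Section \ref{S-lineage} we prove the gradient inequality and control the ancestors. Theorems \ref{T-main} and \ref{T-rate} and Corollary \ref{C-quadratic} are proved in Section \ref{S-ergodicity}, and Theorem \ref{T-sharp} in Section \ref{S-sharp}. Section \ref{S-conclusions} lists what remains open.

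\section{Motivation and strategy of the proof}\label{S-strategy}

A common idea of \cite{CLP,CPS,KMP} is to look backwards in time. For a probability measure $f$, the law of the parents of a child with trait $x$ is
\begin{equation}\label{E-kernel}
P_f(x;dy):=\frac{G(x-\bar y)\,f(dy_1)f(dy_2)}{\cB[f](x)}.
\end{equation}
Its two marginals coincide. We call them $K_f(x;\cdot)$, and we let both kernels act on functions. In \cite{CPS,KMP} the map $x\mapsto P_{\bF}(x;\cdot)$ is shown to be contractive for the $L^\infty$ transport distance. This bounds the supremum of $\omega_{n+1}$ by that of $\omega_n:=|\nabla\log(f_n/\bF)|^2$, but these suprema are usually infinite.

We keep the estimate in the pointwise form
$$
\omega_{n+1}\leq\rho_\alpha^2\,K_{f_n}\omega_n.
$$
It involves one parent only, and it requires no convexity of $f_n$. Iterating it bounds $\cI(f_n\Vert\bF)$ by $\rho_\alpha^{2n-2}\,\E\,\omega_1(X_1)$, where $X_1$ is the trait of a random first-generation ancestor of an individual of generation $n$. The function $\omega_1$ grows at most quadratically for any $F_0$.

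Two difficulties remain. First, the law of $X_1$ is biased by $n$ rounds of selection, and its second moment must be bounded uniformly in $n$. Here we use biparental inheritance: an exceptional parent rarely has an exceptional mate, so a line of ancestors passes through it only half of the time. Second, there is no uniform contraction when $\alpha=0$. We show that the inequality is strict on bounded sets, and that the ancestors spend at least half of the time in such a set, except with exponentially small probability.

The argument compares $f_n$ with any suitably log-concave solution, stationary or not. It therefore also yields the existence of $\bF$.

\section{Preliminaries}\label{S-prelim}

In Sections \ref{S-prelim}--\ref{S-ergodicity} we assume (H1)--(H2). Translating $m$ and subtracting its minimum, which only decreases $\ell_1$, we may suppose that $m(0)=0$. A coercive convex function grows at least linearly, and $m\geq\frac\alpha2|x|^2$. Hence
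\begin{equation}\label{E-growth}
|x|^2\leq C(1+m(x))^p,\qquad\text{where } p:=1\text{ if }\alpha>0,\quad p:=2\text{ if }\alpha=0.
\end{equation}
Constants $C,c>0$ may depend on $m$ and $\alpha$; other dependencies are indicated. We write $\beta=\beta_\alpha$ and $w:=G*e^{-m}$. The function $w$ is continuous, $0<w\leq1$, and
\begin{equation}\label{E-normalized}
f_{n+1}=\frac{e^{-m}\cB[f_n]}{\lambda_{n+1}},\qquad \lambda_{n+1}=\int w(\bar y)\,f_n(dy_1)f_n(dy_2)\in(0,1].
\end{equation}
For probability measures $f,g$, the function $\cB[f]$ is smooth and $0<\cB[f]\leq G(0)\leq1$. Moreover,
\begin{equation}\label{E-score}
\nabla\log\cB[f](x)=\int\bar y\,P_f(x;dy)-x,
\end{equation}
\begin{equation}\label{E-continuity}
\Vert\cB[f]-\cB[g]\Vert_{L^q}\leq2\Vert f-g\Vert,\qquad q\in\{1,\infty\}.
\end{equation}

We use the following classical facts, see \cite{SW,BL}.
\begin{itemize}
\item Marginals of log-concave densities are log-concave (Pr\'ekopa). In particular $w$ is log-concave.
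\item The convolution of a $\gamma_1$- and a $\gamma_2$-log-concave density is $(\gamma_1^{-1}+\gamma_2^{-1})^{-1}$-log-concave. As observed in \cite{CPS}, it follows that $\cB[g]$ is $\frac{2\gamma}{1+2\gamma}$-log-concave if $g$ is $\gamma$-log-concave. Hence $\cT$ preserves $\beta$-log-concavity.
\item A log-concave random vector satisfies $\E|X|^k\leq C_k(\E|X|)^k$ for $k\geq1$ (Borell).
\item If $V(y)-\frac12y\cdot Sy$ is convex with $S$ positive definite, the probability density $e^{-V}$ has covariance at most $S^{-1}$ (Brascamp--Lieb).
\item If $g$ is $\frac12$-log-concave, Pinsker's inequality and the logarithmic Sobolev inequality give
\begin{equation}\label{E-LSI}
\tfrac12\Vert f-g\Vert^2\leq\KL(f\Vert g)\leq\cI(f\Vert g).
\end{equation}
\end{itemize}

\section{Some properties of the operator $\cT$}\label{S-properties}

\subsection{Bounds in terms of the growth rate}

The first inequality below is a form of Hamilton's gradient estimate for the heat equation \cite{H}.

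\begin{lemma}[Control of the log-derivative]\label{L-gradient}
Let $f$ be a probability measure, $b:=\cB[f]$ and $e^{-\ell}:=\int e^{-m}b$. Then
$$
|\nabla\log b(x)|^2\leq2\log\frac{G(0)}{b(x)}\leq C(1+\ell)^p+2|x|^2,\qquad x\in\R^d.
$$
\end{lemma}

\begin{proof}
By \eqref{E-score} and Jensen's inequality,
$$
e^{\frac12|\nabla\log b(x)|^2}\leq\int e^{\frac12|x-\bar y|^2}P_f(x;dy)=\frac{G(0)}{b(x)}.
$$
This is the first inequality. It shows that $r:=(2\log(G(0)/b))^{1/2}$ is $1$-Lipschitz, so it remains to bound $r_0:=r(0)$. For $|x|\leq r_0/2$ we have $b(x)\leq e^{-r_0^2/8}$. For $|x|>r_0/2$ we have $m(x)\geq cr_0^{2/p}-1$ by \eqref{E-growth}. Therefore $e^{-\ell}\leq Ce^{-r_0^2/8}+e^{1-cr_0^{2/p}}$, which gives $r_0^2\leq C(1+\ell)^p$.
\end{proof}

\begin{lemma}[Rough control of the growth rates]\label{L-rough}
For every $F_0$ and $n\geq1$,
$$
\ell_{n+1}\leq\frac98\int mf_n+C\leq\frac98\,\ell_n+C.
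$$
Consequently $1+\ell_n\leq C(1+\ell_1)(9/8)^n$.
\end{lemma}

\begin{proof}
Let $D$ be a ball on which $m$ is bounded. Take $x\in\Omega$ and $t:=1/(1+|x|)$. The ball $(1-t)x+tD$ has volume $t^d|D|$ and lies within distance $C$ of $x$, and on it $m\leq m(x)+C$. Thus
$$
-\log w(x)\leq m(x)+d\log(1+|x|)+C\leq\tfrac98m(x)+C.
$$
By \eqref{E-normalized}, Jensen's inequality and the convexity of $-\log w$, we have $\ell_{n+1}\leq\int(-\log w)f_n$. Finally, $\int mf_n\leq\log\int_\Omega e^mf_n\leq\ell_n$.
\end{proof}

\subsection{A log-concave solution that stays localized}

\begin{definition}[Reference solution]
A reference solution is a sequence $(g_n)_{n\geq0}$ of normalized profiles of a solution of \eqref{E-model} such that each $\cB[g_n]$ is $(\beta-\alpha)$-log-concave and whose growth rates $\bar\lambda_n$ are bounded away from zero.
\end{definition}

For $n\geq1$ such a $g_n$ is $\beta$-log-concave, and $g_n\leq Ce^{-m}$ uniformly in $n$. Since $\beta-\alpha\geq\frac12$, a reference solution for $\alpha$ is also one for $\alpha=0$.

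\begin{proposition}\label{P-reference}
The solution issued at $g_0=\delta_0$ is a reference solution.
\end{proposition}

\begin{proof}
The log-concavity follows by induction, because $\cB[\delta_0]=G$ and $\beta-\alpha<1$. By \eqref{E-normalized} and Chebyshev's inequality, it then suffices to bound $\int|x|^2g_n$ uniformly in $n$.

\step{1}{The pedigree.}
As in \cite{CLP}, we index ancestors by words $i$ in the letters $1,2$, the parents of $i$ being $i1$ and $i2$. Set $x_i=0$ for $|i|=n$, and
$$
\xi_i:=x_i-\frac{x_{i1}+x_{i2}}2,\qquad H:=\sum_{|i|<n}\Big(m(x_i)+\frac12|\xi_i|^2\Big).
$$
Let $(X_i)_{|i|<n}$ have density proportional to $e^{-H}$. By iteration of \eqref{E-model}, $X_\emptyset$ has law $g_n$. Each $X_i$ is log-concave. By Borell's inequality and \eqref{E-growth}, there is thus $A>0$, independent of $n$ and $i$, such that
\begin{equation}\label{E-threshold}
\E|X_i|^2\geq A\quad\Longrightarrow\quad\E\,m(X_i)\geq d.
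\end{equation}

\step{2}{A virial inequality.}
Fix $|i|<n$ and let $i'$ be the child of $i$, with the convention $\xi_{i'}=0$ if $i=\emptyset$. For $t\in(0,1)$, let $H_t$ be $H$ with $x_i$ replaced by $tx_i$. Since $m(tx)\leq tm(x)$, on $\{H<\infty\}$ we have
$$
H-H_t\geq(1-t)\big(m(x_i)+x_i\cdot(\xi_i-\tfrac12\xi_{i'})\big)-(1-t)^2|x_i|^2.
$$
A change of variables gives $\E\,e^{H-H_t}\leq t^{-d}$. We apply Jensen's inequality, divide by $1-t$ and let $t\to1$, to get
\begin{equation}\label{E-virial}
\E\,m(X_i)+\E[X_i\cdot\xi_i]-\tfrac12\E[X_i\cdot\xi_{i'}]\leq d.
\end{equation}

\step{3}{A maximum principle.}
By symmetry, $v_j:=\E|X_i|^2$ and $s_j:=\E[X_i\cdot\xi_i]$ depend only on $j=|i|$. Put $s_{-1}:=0$. Exchanging $i$ with its mate gives $\E[X_i\cdot\xi_{i'}]=\E[(X_{i'}-\xi_{i'})\cdot\xi_{i'}]\leq s_{j-1}$. Hence \eqref{E-virial} and the convexity of $|\cdot|^2$ yield, for $0\leq j<n$,
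$$
s_j\leq\tfrac12s_{j-1}+d-\E\,m(X_i),\qquad v_{j+1}\geq\E|X_i-\xi_i|^2\geq v_j-2s_j.
$$
If $v_0\geq A$, induction and \eqref{E-threshold} give $s_j\leq0$ and $v_{j+1}\geq A$ for all $j<n$. This contradicts $v_n=0$. So $\int|x|^2g_n=v_0<A$.
\end{proof}

\section{Reformulating the recursion along a line of ancestors}\label{S-lineage}

\subsection{An integration by parts formula}

The coupling in the next proof and the bound $|Z|\leq|a|$ come from \cite{KMP}; see also \cite{Fa} for bounded Stein kernels of strongly log-concave measures. We keep in addition the defect term in \eqref{E-defect}, which is what handles $\alpha=0$.

\begin{lemma}\label{L-stein}
Let $\Pi$ be an orthogonal projection of $\R^N$, let $a\in\Ran\Pi$ and $\kappa>0$. Let $\mu=e^{-V}$ be a probability density such that $W:=V-\frac\kappa4(|y|^2+|\Pi y|^2)$ is convex, possibly with infinite values. Then there are random vectors $Y\sim\mu$ and $Z$ such that
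\begin{equation}\label{E-defect}
|Z|\leq|a|\ \text{a.s.},\qquad \E|Z|^2+\E|\Pi Z-a|^2\leq|a|^2,
\end{equation}
and, for all $U\in C^1(\R^N)$ with $(1+|y|)|U|+|\nabla U|\in L^1(\mu)$,
\begin{equation}\label{E-stein}
\kappa\Cov(U(Y),a\cdot Y)=\E[\nabla U(Y)\cdot Z].
\end{equation}
\end{lemma}

\begin{proof}
For $\varepsilon>0$, let $\mu^\varepsilon$ be the probability density proportional to $e^{\varepsilon\kappa a\cdot y}\mu$. We first construct a coupling $(Y,Y+\varepsilon Z)$ of $\mu$ and $\mu^\varepsilon$ satisfying \eqref{E-defect}. Note that \eqref{E-defect} is stable under convergence in law.

\step{1}{Lipschitz $\nabla V$.}
With a single Brownian motion $B_t$, solve
$$
dY_t=-\nabla V(Y_t)\,dt+\sqrt2\,dB_t,\qquad dY'_t=(\varepsilon\kappa a-\nabla V(Y'_t))\,dt+\sqrt2\,dB_t,
$$
starting from $\mu\otimes\mu^\varepsilon$. Then $Y_t\sim\mu$ and $Y_t'\sim\mu^\varepsilon$ for all $t$. The process $Z_t:=(Y_t'-Y_t)/\varepsilon$ has $C^1$ paths, and
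$$
\frac{d}{dt}|Z_t|^2\leq-\kappa\big(|Z_t|^2+|\Pi Z_t|^2\big)+2\kappa a\cdot Z_t=\kappa\big(|a|^2-|Z_t|^2-|\Pi Z_t-a|^2\big).
$$
Hence $|Z_t|^2\leq|a|^2+e^{-\kappa t}|Z_0|^2$ and
$$
\frac1T\int_0^T\E\big[|Z_t|^2+|\Pi Z_t-a|^2\big]\,dt\leq|a|^2+\frac{\E|Z_0|^2}{\kappa T}.
$$
The averages over $[0,T]$ of the laws of $(Y_t,Y'_t)$ have fixed marginals, so they are tight. Any limit point as $T\to\infty$ is a coupling satisfying \eqref{E-defect}.

\step{2}{General $V$.}
After a modification on a null set, $W$ is lower semicontinuous. Its Moreau--Yosida approximations are convex, have Lipschitz gradients and increase to $W$. By dominated convergence, the corresponding probability densities converge in $L^1$ to $\mu$ and $\mu^\varepsilon$. We take a limit point of the couplings from Step 1.

\step{3}{The limit $\varepsilon\to0$.}
For $U\in C^1_c(\R^N)$, the boundedness of $Z$ gives
$$
\frac1\varepsilon\int U\,(\mu^\varepsilon-\mu)=\frac1\varepsilon\,\E[U(Y+\varepsilon Z)-U(Y)]=\E[\nabla U(Y)\cdot Z]+o(1).
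$$
The left side tends to $\kappa\Cov_\mu(U,a\cdot y)$. The laws of $(Y,Z)$ are tight, and any limit point satisfies \eqref{E-defect} and \eqref{E-stein} for $U\in C^1_c$. A cutoff extends \eqref{E-stein} to the stated class.
\end{proof}

\subsection{The pointwise gradient inequality}

Fix a reference solution $(g_n)$; constants may now also depend on it. For an arbitrary datum $F_0$ and $n\geq1$ we have $f_n=u_ng_n$, where
$$
u_n:=\frac{\bar\lambda_n\,\cB[f_{n-1}]}{\lambda_n\,\cB[g_{n-1}]}
$$
is smooth and positive on $\R^d$. Set $\omega_n:=|\nabla\log u_n|^2$. By Lemma \ref{L-gradient} and \eqref{E-growth},
\begin{equation}\label{E-omega}
\omega_n\leq C(1+\ell_n)^p+C(1+m)^p.
\end{equation}

\begin{proposition}[One-step inequality]\label{P-one-step}
\begin{enumerate}[label=(\roman*)]
\item For all $n\geq1$ we have $\omega_{n+1}\leq\rho_\alpha^2\,K_{f_n}\omega_n$ on $\R^d$.
\item For all $L,R>0$ there is $\theta\in(0,1)$ such that, whenever $\sup_n\ell_n\leq L$,
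$$\omega_{n+1}(x)\leq\theta\,K_{f_n}\omega_n(x),\qquad n\geq1,\quad|x|\leq R.$$
\end{enumerate}
\end{proposition}

\begin{proof}
Fix $x$ and a unit vector $e\in\R^d$. On $\R^{2d}$ let $\Pi y:=(\bar y,\bar y)$ and $a:=\frac12(e,e)$, so that $a\cdot y=e\cdot\bar y$ and $|a|^2=\frac12$. Let $\kappa:=\beta+\frac12=1/\rho_\alpha$.

\step{1}{Proof of (i).}
Write $\mu:=P_{g_n}(x;\cdot)=e^{-V}$. The function $V-\frac\beta2|y|^2-\frac14|\Pi y|^2$ is convex, and so is
$$
\frac\beta2|y|^2+\frac14|\Pi y|^2-\frac\kappa4\big(|y|^2+|\Pi y|^2\big)=\frac{2\beta-1}8\,|y-\Pi y|^2.
$$
Hence Lemma \ref{L-stein} provides a pair $(Y,Z)$. Let $U$ be the density of $P_{f_n}(x;\cdot)$ with respect to $\mu$, that is,
\begin{equation}\label{E-U}
U(y)=u_n(y_1)u_n(y_2)\,\frac{\cB[g_n](x)}{\cB[f_n](x)}.
\end{equation}
It is admissible in \eqref{E-stein}, by \eqref{E-omega} and the bound $f_n\leq e^{\ell_n-m}$. By \eqref{E-score},
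$$
\partial_e\log u_{n+1}(x)=\Cov(U(Y),a\cdot Y)=\rho_\alpha\,\E\big[U(Y)\,\nabla\log U(Y)\cdot Z\big].
$$
Since $|\nabla\log U(y)|^2=\omega_n(y_1)+\omega_n(y_2)$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{E-CS}
|\partial_e\log u_{n+1}(x)|^2\leq\rho_\alpha^2\;\E\big[2|Z|^2U(Y)\big]\;K_{f_n}\omega_n(x).
\end{equation}
As $2|Z|^2\leq1$ and $\E\,U(Y)=1$, this proves (i). In the rest of the proof we take $\alpha=0$, so that $\kappa=1$.

\step{2}{A strict variance bound.}
We claim that
\begin{equation}\label{E-strict}
\sup\big\{\Var_{P_{g_n}(x;\cdot)}(e\cdot\bar y):\ n\geq1,\ |x|\leq R,\ |e|=1\big\}<\tfrac12.
\end{equation}
This is a rigidity property of the type studied in \cite{CF}, and we prove it directly. By Lemma \ref{L-gradient}, the functions $\log(\cB[g_{n-1}]/\bar\lambda_n)$ are bounded above, locally bounded and locally Lipschitz, uniformly in $n$. So $\{g_n\}_{n\geq1}$ has compact closure in $L^1$. Each element of this closure has the form $g=e^{-m}b$, with $b$ positive and $\frac12$-log-concave. The variance in \eqref{E-strict} is continuous in $(g,x,e)$. It therefore suffices to prove the strict inequality for one such triple.

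Apply Lemma \ref{L-stein} to $\mu=P_g(x;\cdot)$. With the test function $a\cdot y$ we get $\Var(a\cdot Y)=\E[a\cdot Z]\leq\frac12$, and equality forces $Z=a$ a.s. In that case \eqref{E-stein} says that $a\cdot\nabla\mu=(s-a\cdot y)\mu$ in the sense of distributions, where $s:=\E[a\cdot Y]$. Equivalently, $a\cdot\nabla e^{-W}=se^{-W}$. So there is a point $y$ with $W(y)<\infty$ and $W(y+ta)=W(y)-st$ for all $t\in\mathbb Z$. But $W$ is the sum of $M(y):=m(y_1)+m(y_2)$ and a finite convex function. It follows that $M(y+ta)+M(y-ta)\leq2M(y)$ for all $t\in\mathbb Z$, which contradicts (H2).

\step{3}{Proof of (ii).}
We return to the pair $(Y,Z)$ of Step 1, with $|x|\leq R$. By \eqref{E-defect} and \eqref{E-strict}, there is $\delta=\delta(R)>0$ such that
$$
\E[1-2|Z|^2]\geq2\,\E|\Pi Z-a|^2\geq4\big(\E[a\cdot(a-Z)]\big)^2=\big(1-2\Var(a\cdot Y)\big)^2\geq2\delta.
$$
By Lemma \ref{L-gradient} we have $\mu\leq C_R\,e^{-m(y_1)-m(y_2)}$. So there is $R'=R'(R)$ with $\mathbb P(|Y|>R')\leq\delta$. By the same lemma and \eqref{E-U}, $U(y)\geq c(L,R)>0$ for $|y|\leq R'$. Since $0\leq1-2|Z|^2\leq1$, we obtain
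$$
\E\big[2|Z|^2U(Y)\big]=1-\E\big[(1-2|Z|^2)U(Y)\big]\leq1-c(L,R)\,\delta,
$$
and \eqref{E-CS} concludes the proof.
\end{proof}

\subsection{Control of the ancestors}

\begin{definition}[Line of ancestors]
Given $F_0$ and $n\geq1$, let $X_n,X_{n-1},\dots,X_1$ be the Markov chain with $X_n\sim f_n$ in which $X_k$ is drawn from $K_{f_k}(X_{k+1};\cdot)$.
\end{definition}

\begin{lemma}\label{L-exponential}
We have $\E\exp\big(\sum_{k=1}^nm(X_k)\big)\leq\exp\big(\sum_{k=1}^n\ell_k\big)$.
\end{lemma}

\begin{proof}
Let $N_k(x,x'):=\int G(x'-\frac{x+y}2)f_k(dy)$, which is a probability density in $x'$. By \eqref{E-kernel} and \eqref{E-normalized}, the density of $(X_1,\dots,X_n)$ is
$$
\cB[f_0](x_1)\prod_{k=1}^{n-1}N_k(x_k,x_{k+1})\prod_{k=1}^ne^{\ell_k-m(x_k)}.
$$
Without the last product, this expression is also a probability density.
\end{proof}

The next estimate is what removes all assumptions on $F_0$.

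\begin{proposition}[Moments of the first ancestor]\label{P-ancestor}
For every $F_0$ and every $n\geq1$,
$$\E\,(1+m(X_1))^p\leq C(1+\ell_1)^p.$$
\end{proposition}

\begin{proof}
For $1\leq k\leq n$ and $s\in\R$, define the non-increasing function
$$
\psi_k(s):=\sup\Big\{\E\,\varphi(X_k):\ 0\leq\varphi\leq1,\ \int\varphi f_k\leq e^{-s}\Big\}.
$$

\step{1}{A recursion.}
Let $k<n$ and let $\varphi$ be admissible for $\psi_k(s)$. Write $\varphi(y_1)+\varphi(y_2)=\Phi_1(y)+\Phi_2(y)$ with $\Phi_2(y):=\varphi(y_1)\varphi(y_2)$. Both $\Phi_1$ and $\Phi_2$ take values in $[0,1]$. Their integrals against $f_k\otimes f_k$ are at most $2e^{-s}$ and $e^{-2s}$, respectively. The functions $\varphi_j:=P_{f_k}\Phi_j$ take values in $[0,1]$, and
$$
\int\varphi_jf_{k+1}=e^{\ell_{k+1}}\int\Phi_j(y)\,w(\bar y)\,f_k(dy_1)f_k(dy_2)\leq e^{\ell_{k+1}}\int\Phi_j\,d(f_k\otimes f_k).
$$
Since $2K_{f_k}\varphi=\varphi_1+\varphi_2$, we obtain
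\begin{equation}\label{E-psi}
2\psi_k(s)\leq\psi_{k+1}(s-\ell_{k+1}-\log2)+\psi_{k+1}(2s-\ell_{k+1}).
\end{equation}

\step{2}{A tail bound.}
By Lemma \ref{L-rough} we can choose $A_k=C(1+\ell_1)(9/8)^k$ so that $A_k\geq20(1+\ell_{k+1})$ for all $k\geq1$. We show by downward induction that $\psi_k(s)\leq(A_k/s)^3$ for $s>0$. For $k=n$ this follows from $\psi_n(s)\leq e^{-s}$. For $k<n$ we may suppose that $s>A_k$. The two arguments on the right of \eqref{E-psi} are then at least $\frac{19}{20}s$ and $\frac{19}{10}s$. Therefore
$$
\psi_k(s)\leq\frac12\Big(1+\frac18\Big)\Big(\frac{20}{19}\cdot\frac98\Big)^3\Big(\frac{A_k}s\Big)^3\leq0.94\,\Big(\frac{A_k}s\Big)^3.
$$

Finally, \eqref{E-normalized} gives $\int_{\{m>\ell_1+s\}}f_1\leq e^{-s}$. Thus $\mathbb P(m(X_1)>\ell_1+s)\leq(A_1/s)^3$ for all $s>0$. The result follows because $p\leq2$.
\end{proof}

\section{Uniqueness of the equilibrium and rates of convergence}\label{S-ergodicity}

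\subsection{Global convergence}

\begin{proposition}[Comparison of two solutions]\label{P-comparison}
Let $(g_n)$ be a reference solution. For every $F_0$ and $n\geq1$,
\begin{equation}\label{E-explicit}
\cI(f_n\Vert g_n)\leq C(1+\ell_1)^p\rho_\alpha^{2n}.
\end{equation}
Moreover $\cI(f_n\Vert g_n)\leq C'\vartheta^{2n}$, where $C'$ and $\vartheta<1$ depend on $F_0$ only through an upper bound for $\ell_1$.
\end{proposition}

\begin{proof}
Iterating Proposition \ref{P-one-step}(i) gives
$$
\cI(f_n\Vert g_n)=\E\,\omega_n(X_n)\leq\rho_\alpha^{2n-2}\,\E\,\omega_1(X_1).
$$
So \eqref{E-explicit} follows from \eqref{E-omega} and Proposition \ref{P-ancestor}.

For the second claim, let the constants depend on an upper bound for $\ell_1$. The entropy inequality, \eqref{E-LSI}, \eqref{E-explicit} and the bound $g_n\leq Ce^{-m}$ give
$$
\frac12\int mf_n\leq\KL(f_n\Vert g_n)+\log\int_\Omega e^{m/2}g_n\leq C.
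$$
By Lemma \ref{L-rough}, $\sup_n\ell_n\leq L$ for a constant $L$. Let $\theta<1$ be given by Proposition \ref{P-one-step}(ii) for a ball containing $\{m\leq2L+2\}$. Let $J$ be the number of indices $k\in\{2,\dots,n\}$ with $m(X_k)\leq2L+2$. Iterating both parts of that proposition gives
$$
\cI(f_n\Vert g_n)\leq\E\big[\theta^J\omega_1(X_1)\big].
$$
The event $\{J\geq\frac{n-1}2\}$ contributes at most $C\theta^{(n-1)/2}$. On its complement we have $\sum_{k=2}^nm(X_k)\geq(L+1)(n-1)$. Since $\omega_1\leq Ce^m$, Lemma \ref{L-exponential} bounds the contribution of the complement by $Ce^{nL-(L+1)(n-1)}\leq Ce^{-n}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T-main}]
Let $(g_n)$ be the reference solution of Proposition \ref{P-reference}. Apply Proposition \ref{P-comparison} to $F_0=g_1$, so that $f_n=g_{n+1}$. By \eqref{E-LSI}, $\Vert g_{n+1}-g_n\Vert\leq C\vartheta^n$. Hence $g_n$ converges in $L^1$ to a probability density $\bF$. By \eqref{E-continuity}, $\bF$ solves \eqref{E-eigen} with $\blambda=\lim\bar\lambda_n>0$, and $\cB[\bF]$ is $(\beta-\alpha)$-log-concave. So $\bF$ is $\beta$-log-concave, and the constant sequence $\bF$ is itself a reference solution.

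Now apply Proposition \ref{P-comparison} with this reference. Together with \eqref{E-LSI} and the bound $|\lambda_{n+1}-\blambda|\leq2\Vert f_n-\bF\Vert$, it gives (ii) and (iii). If $(\lambda,F)$ is any solution of \eqref{E-eigen}, the datum $F_0=F$ has $f_n=F$ and $\lambda_n=\lambda$ for all $n$. Hence $(\lambda,F)=(\blambda,\bF)$ by (ii).
\end{proof}

\subsection{The exact rate}

\begin{proof}[Proof of Theorem \ref{T-rate}]
By \eqref{E-linearized}, $\cA h$ is $e^{-m}$ times a function whose $W^{1,\infty}(\R^d)$ norm is at most $C\Vert h\Vert$. Since $e^{-m}\in L^1$, the Arzel\`a--Ascoli theorem shows that $\cA$ is compact. Put $h_n:=f_n-\bF$. Expanding \eqref{E-normalized}, we find for small $h_n\in L^1(\Omega)$
\begin{equation}\label{E-expansion}
h_{n+1}=\cA h_n+Q_n,\qquad |Q_n|\leq C\Vert h_n\Vert^2e^{-m}.
\end{equation}
The spectral sets used below are invariant under conjugation, so their Riesz projections act on real functions.

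\step{1}{Lower bound.}
We may assume that $\rho_*>0$, and we use a standard invariant cone argument. Let $\cR$ be the Riesz projection for the eigenvalues of modulus $\rho_*$. There are $0<r_2<r_1<\rho_*$ and an equivalent norm $\Vert\cdot\Vert'$ such that $\Vert\cA h\Vert'\geq r_1\Vert h\Vert'$ on $\Ran\cR$ and $\Vert\cA h\Vert'\leq r_2\Vert h\Vert'$ on $\ker\cR$. Consider the open cone
$$
\mathcal C:=\{h:\ \Vert h-\cR h\Vert'<\Vert\cR h\Vert'\}.
$$
By \eqref{E-expansion}, if $h_n\in\mathcal C$ is small enough, then $h_{n+1}\in\mathcal C$.

Elements of $\Ran\cR\subset\Ran\cA$ have zero integral. By density, $\mathcal C$ therefore contains a function $\varphi\bF$ with $\varphi$ bounded and $\int\varphi\bF=0$. Take $F_0=(1+\varepsilon\varphi)\bF$. The uniformity of the constants in Theorem \ref{T-main}(ii) and the continuity of each iterate show that $\sup_n\Vert h_n\Vert\to0$ as $\varepsilon\to0$. For small $\varepsilon>0$, all $h_n$ thus lie in $\mathcal C$. Then $0\neq\cR h_n\to0$ and
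$$\cR h_{n+1}=\cA\cR h_n+O(\Vert\cR h_n\Vert^2).$$
For every $r<\rho_*$ there is a norm on $\Ran\cR$ that $\cA$ multiplies by at least $r$. Hence $\liminf\Vert h_n\Vert^{1/n}\geq\rho_*$, and by \eqref{E-LSI}
$$\liminf_{n\to\infty}\KL(f_n\Vert\bF)^{1/n}\geq\rho_*^2.$$
Comparing with Theorem \ref{T-main}, we conclude that $\rho_*<1$ and $\rho_*\leq\rho_\alpha$.

\step{2}{Upper bound in $L^1$.}
Let $F_0$ be arbitrary and $r\in(\rho_*,1)$. For a suitable equivalent norm, $\cA$ has operator norm less than $r$. Since $h_n\to0$, \eqref{E-expansion} gives $\Vert h_n\Vert=O(r^n)$, and thus $|\lambda_n-\blambda|=O(r^n)$.

Let now $\cR$ be the finite rank Riesz projection for the eigenvalues of modulus at least $r^2$. On $\ker\cR$ the spectral radius of $\cA$ is less than $r^2$. So \eqref{E-expansion} and Duhamel's formula give
\begin{equation}\label{E-fast}
\Vert h_n-\cR h_n\Vert=O(r^{2n}).
\end{equation}

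\step{3}{The slow modes are square integrable.}
The space $\mathcal H:=L^2(\Omega,\bF^{-1}dx)$ embeds densely and continuously in $L^1(\Omega)$. The kernel $k(x,y)\geq0$ of $\cL$ satisfies $k(x,y)\leq2e^{-m(x)}/\blambda$ and $\int k(x,y)\bF(y)\,dy=2\bF(x)$. Therefore
$$
\iint_{\Omega^2}k(x,y)^2\,\frac{\bF(y)}{\bF(x)}\,dx\,dy\leq\frac4{\blambda}\int e^{-m}<\infty.
$$
So $\cL$ is Hilbert--Schmidt on $\mathcal H$, and $\cA$ is compact on $\mathcal H$. Writing $\cR$ as an integral of the resolvent over a contour that avoids both spectra, we see that $\cR\mathcal H\subset\mathcal H$. The subspace $\cR\mathcal H$ is dense in the finite dimensional space $\Ran\cR$. Hence $\Ran\cR\subset\mathcal H$.

\step{4}{Upper bound for the entropy.}
By \eqref{E-expansion}, \eqref{E-fast} and Step 3, we can write $h_{n+1}=\zeta+\chi$ with $\zeta:=\cA\cR h_n$ and
$$
\Vert\zeta\Vert_{\mathcal H}\leq Cr^n,\qquad|\chi|\leq Cr^{2n}e^{-m},
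$$
for large $n$, where $C$ depends on $F_0$ and $r$. Let $u:=f_{n+1}/\bF$. By Lemma \ref{L-gradient} and the boundedness of $\ell_n$, we have $\log u\leq C(1+|x|^2)$. The function $\eta(u):=u\log u-u+1$ satisfies both $\eta(u)\leq(u-1)^2$ and $\eta(u)\leq|u-1|\max\{1,\log u\}$. We use the first bound where $|\chi|\leq|\zeta|$, and the second elsewhere:
$$
\KL(f_{n+1}\Vert\bF)=\int\eta(u)\bF\leq4\Vert\zeta\Vert_{\mathcal H}^2+C\int(1+|x|^2)|\chi|\leq Cr^{2n}.
$$
Together with Step 1, this proves the theorem.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C-quadratic}]
Here $\bF$ is the centered Gaussian with covariance $\beta^{-1}I$. Theorem \ref{T-main}(iii) gives the entropy bound, and also $\Vert h_n\Vert=O(\rho_\alpha^n)$.

The measure $K_{\bF}(x;\cdot)$ is Gaussian, with mean $\frac12\rho_\alpha x$ and covariance independent of $x$. Moreover $\cL(q\bF)=2\bF K_{\bF}q$ and $\cA\bF=0$. So $\cA$ preserves the space of functions $q\bF$ with $q$ an even polynomial of degree at most $2j$. Its eigenvalues there are $0$ and $2(\rho_\alpha/2)^{2i}$ for $1\leq i\leq j$. The union of these spaces is dense in the even part of $L^1$, so the Riesz projection of any other non-zero eigenvalue vanishes on even functions. The spectral radius of $\cA$ on even functions is thus $\rho_\alpha^2/2$.

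Since $\cA$ commutes with $x\mapsto-x$, \eqref{E-expansion} shows that the even part of $h_n$ is $O(\rho_\alpha^{2n})$ in $L^1$. Finally,
$$\lambda_{n+1}-\blambda=\blambda\int\cL h_n+O(\Vert h_n\Vert^2),$$
and the odd part of $h_n$ does not contribute to the integral. This proves the bound on $\lambda_n$.

For $F_0=\bF(\cdot-z)$, completing squares gives $f_n=\bF(\cdot-\rho_\alpha^nz)$ and
\begin{equation}\label{E-gaussian}
\KL(f_n\Vert\bF)=\frac\beta2\rho_\alpha^{2n}|z|^2,\qquad\ell_{n+1}=-\log\blambda+\frac\alpha2\rho_\alpha^{2n+1}|z|^2.
\end{equation}
This proves the optimality.
\end{proof}

\section{Optimality of the hypotheses}\label{S-sharp}

We now prove Theorem \ref{T-sharp}. Suppose that $f_n$ converges weakly to a probability measure $F$. Then $\cB[f_n]\to\cB[F]$ pointwise, hence in $L^1$ by Scheff\'e's lemma. So $F$ is an equilibrium and $f_n\to F$ in $L^1$.

\subsection{Convex selection without confinement}

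\begin{proof}[Proof of Theorem \ref{T-sharp}(i)]
Sufficiency follows from Theorem \ref{T-main}. Suppose that (H2) fails and that the model is ergodic, with limit $F$ and eigenvalue $\lambda$. The datum $\delta_0$ shows that $b:=\cB[F]$ and $F$ are $\frac12$-log-concave.

Some sublevel set of $m$ is unbounded. Hence there is a unit vector $e$ such that $t\mapsto m(x+te)$ is non-increasing for every $x$ \cite[Section 8]{Ro}. So $\nu:=\partial_e(e^{-m})$ is a non-negative measure. It is not zero, for otherwise every translate of $F$ along $e$ would be an equilibrium.

Let $K:=K_F$. By the Brascamp--Lieb inequality, under $P_F(x;\cdot)$ we have $\Cov(\bar y)\leq\frac12I$ and $\Cov(y_1)\leq2I$. The first of these matrices is the Jacobian in $x$ of the mean of $K(x;\cdot)$. Hence $\int|y|^2K(x;dy)\leq\frac12|x|^2+C$. By the Krylov--Bogolyubov argument, the Feller kernel $K$ has an invariant probability measure $\pi$ with finite second moment. By \eqref{E-score}, the function $\varphi:=\partial_e\log b$ equals $\int e\cdot y\,K(x;dy)-e\cdot x$. It grows at most linearly, and
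\begin{equation}\label{E-zero}
\int K\varphi\,d\pi=\int\varphi\,d\pi=0.
\end{equation}

On the other hand, $b(x+te)=\int G(x-\bar y)F(y_1+2te)F(y_2)\,dy$, and
\begin{multline*}
\lambda\big(F(y_1+2te)-F(y_1)\big)=e^{-m(y_1)}\big(b(y_1+2te)-b(y_1)\big)\\
+\big(e^{-m(y_1+2te)}-e^{-m(y_1)}\big)\,b(y_1+2te).
\end{multline*}
We divide by $t$ and let $t\downarrow0$. Dominated convergence applies to the first term because $\nabla b$ is bounded. The second term is non-negative and converges vaguely to $2b\nu$. Thus, for every $x$,
$$
b(x)\big(\varphi(x)-2K\varphi(x)\big)\geq\frac2\lambda\int G(x-\bar y)\,b(y_1)\,\nu(dy_1)\,F(dy_2)>0.
$$
This contradicts \eqref{E-zero}.
\end{proof}

\subsection{Almost convex selection}

We use a wide double well. In the time-continuous model, double wells are known to produce several equilibria \cite{CGP}.

\begin{proof}[Proof of Theorem \ref{T-sharp}(ii)]
It suffices to treat $d=1$, since one can add $\frac12\sum_{j\geq2}x_j^2$ to $m$ and take product data. Let $\varphi\geq0$ be smooth, even and coercive, with $|\varphi'|\leq1$, $|\varphi''|\leq1$ and $\varphi'(1)<0$. Put $m(x):=\varphi(\varepsilon x)/\varepsilon$, where we may take $\varepsilon\leq\frac1{12}$ as small as we wish. Then $|m''|\leq\varepsilon$.

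Suppose that $f_n$ is $\frac14$-log-concave. Then $b:=\cB[f_n]$ has the same mean as $f_n$, and $\frac13\leq-(\log b)''\leq1$. For $t\in[0,1]$, let $b_t$ be the probability density proportional to $e^{-tm}b$, so that $b_1=f_{n+1}$. We have $\frac14\leq-(\log b_t)''\leq2$. By the Cram\'er--Rao and Brascamp--Lieb inequalities, the variance $\sigma_t^2$ of $b_t$ lies in $[\frac12,4]$. Its third absolute central moment is then bounded as well. The mean $z_t$ of $b_t$ therefore satisfies
$$
\dot z_t=-\Cov_{b_t}(x,m)=-\varphi'(\varepsilon z_t)\,\sigma_t^2+O(\varepsilon).
$$
For small $\varepsilon$, this is positive whenever $z_t=1/\varepsilon$. By induction, the solution issued at $G(\cdot-2/\varepsilon)$ has mean larger than $1/\varepsilon$ and variance at most $4$ for all $n$. It keeps mass at least $1-4\varepsilon^2$ on the positive half-line. Its mirror image is also a solution, and the two cannot have the same limit.
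\end{proof}

\subsection{Radially monotone selection}

\begin{proof}[Proof of Theorem \ref{T-sharp}(iii)]
Let $D\subset D'$ be the closed centered balls of radii $\frac12$ and $2\sqrt d$, and let $\gamma:=|D|G(0)<\frac12$. Define $e^{-m}$ to be $1$ on $D$, $\gamma/8$ on $D'\setminus D$, and $0$ elsewhere.

Let $f$ be an even probability measure on $D'$, let $b:=\cB[f]$, and let $f^+$ be the next normalized profile. Then $\int|x|^2b\leq3d$, so $b(D')\geq\frac14$ and $\Vert\cT[f]\Vert\geq\gamma/32$. In particular, $f^+\leq4b$ outside $D$.

Suppose first that $f(D)\geq\frac12$. Then $b(D)\geq e^{-1/2}\gamma f(D)^2\geq\gamma/8$, and so $f^+(D)\geq\frac12$. Hence the solution issued at $\delta_0$ has $f_n(D)\geq\frac12$ for all $n$.

Suppose instead that $f(D)\leq\frac1{64}$, and that $f\leq4\,G*\nu$ outside $D$ for some probability measure $\nu$. If one parent has law $G*\nu$, the child carries an independent Gaussian noise of variance $\frac54$. Separating the case where both parents lie in $D$, we get $b(D)\leq\gamma\big(f(D)^2+8(4/5)^{d/2}\big)$. For $d\geq100$ this yields
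$$
f^+(D)\leq32f(D)^2+256\,(4/5)^{d/2}\leq\tfrac1{64}.
$$
So $f^+$ satisfies the same two conditions. They hold for the normalized restriction of $G$ to $D'\setminus D$. The solution issued at this datum has $f_n(D)\leq\frac1{64}$ for all $n$, and the model is not ergodic.
\end{proof}

\section{Conclusions and perspectives}\label{S-conclusions}

For convex selection, the time-discrete infinitesimal model is ergodic exactly when $m$ is coercive, and the optimal global rate is the one predicted by linearization. Three questions are not settled here. First, we have no explicit lower bound for $1-\rho_*$ when $m$ is not strongly convex. Second, Theorem \ref{T-sharp}(iii) leaves open whether quasi-convexity of $m$ suffices in dimension one. Third, we do not treat the time-continuous model with trait-dependent mortality. Its equilibria need not be log-concave, and Proposition \ref{P-one-step} requires one log-concave solution to compare with.

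\end{document}
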